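\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Y}{\mathbb{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[Invariant differential pairings: a short proof]
{A short proof of the classification of invariant differential pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kroeske's classification of invariant bilinear
differential pairings between irreducible homogeneous bundles on complex
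projective space. It works with Taylor series at one point and uses only
Pieri's rule and the eigenvalues of the quadratic Casimir operator. The weight
condition is needed for just one of the two bundles, the lower bound on the
order disappears, and every pairing is given by a formula. The same argument
proves Kroeske's theorem on first order pairings for AHS structures.
\end{abstract}

\maketitle

\section{Introduction}

On an $n$-manifold with a projective structure, let $f$ be a function of
projective weight $w$ and $Y^{a}$ a vector field of projective weight $v$. If
the connection is changed within the projective class by a one-form
$\Upsilon_{a}$, then
$$\hat\nabla_{a}f=\nabla_{a}f+w\Upsilon_{a}f,\qquad
\hat\nabla_{a}Y^{a}=\nabla_{a}Y^{a}+(n+v+1)\Upsilon_{a}Y^{a}.$$
Thus $f\nabla_{a}Y^{a}$ picks up an error containing $\Upsilon_{a}f$. For
$w\neq0$ the change in $w^{-1}\nabla_{a}f$ is exactly $\Upsilon_{a}f$, so the
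error can be cancelled, and
$$f\nabla_{a}Y^{a}-\frac{n+v+1}{w}\,Y^{a}\nabla_{a}f$$
is an {\bf invariant pairing}. We were free to prescribe the term in which $f$
is not differentiated. The other term was then forced, and the only division
was by a number that depends on the bundle of $f$ alone. We shall see that this
describes pairings of every order.

Kroeske \cite{k} proved two classification theorems. His Main Result~1 treats
first order pairings for all AHS structures. His Main Result~2 treats pairings
of order $M$ from irreducible homogeneous bundles $V,W$ on $\CP_{n}$ to a third
one, $U$. It says that the number of independent pairings is the multiplicity
of $\U$ in $\odot^{M}\g_{1}\otimes\V\otimes\W$, provided that neither $V$ nor
$W$ has an {\bf excluded weight} and that $M$ is at least as large as all their
uncrossed Dynkin labels. It also identifies the excluded weights with invariant
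linear operators. The proof embeds $V$ and $W$ in twisted tractor bundles and
decomposes the tensor product of these. It draws on branching rules or
Kostant's theorem, on generalized Verma modules, on Harish-Chandra's theorem
and on the standard operators of \cite{css}, and it needs a separate argument
to show that no pairing has been missed. The thesis \cite{kt} carries the
tractor construction over to curved geometries.

Our proof uses none of these tools. It has three parts.

In the first part (Sections 3 and 4) we let $\g_{1}$ act on Taylor series. A
pairing is invariant when this action can be moved from one argument to the
other at the cost of a sign, as in an integration by parts. Moving all of it to
the second argument proves existence and uniqueness together, as soon as a
certain endomorphism $F$ of the Taylor polynomials of $V$ is invertible.

In the second part (Section 5) we compute $F$ in degree one, which gives Main
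Result~1.

In the third part (Section 6) a short induction computes $F$ in all degrees on
$\CP_{n}$. This gives Main Result~2, for every $M$ and with a condition on only
one of $V$ and $W$.

Each step has a precedent. Proposition~\ref{move} is a dual, truncated form of
the familiar fact that a singular vector in a tensor product with an
irreducible Verma module is determined by its leading term, through the inverse
Shapovalov form \cite{est,esch}. Here $F$ plays the role of that form. The
closest geometric result is Michel's theorem \cite{m} that an equivariant
quantization exists and is unique exactly when the symbols admit no invariant
operator lowering their degree. His proof starts from the existence theorems
for generic weights in \cite{bm,csi} and passes to a limit in a cohomological
obstruction. The Casimir computation in degree one is due to Fegan \cite{f}
and, for general AHS structures, to \v{C}ap, Slov\'ak and Sou\v{c}ek
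\cite{css}. The eigenvalues in Proposition~\ref{eigen} were found by Zhao and
Xu \cite[Lemma~3.2.3]{zx}, who work with maximal vectors and characteristic
identities. What we contribute is a direct route through these ideas to the
classification. Everything we need from these papers is proved below.

\section{Conventions}

As in \cite{k}, we work in the holomorphic category, and differential operators
act on local sections. Irreducible modules are finite dimensional, and $\odot$
denotes the symmetric product. We use two textbook facts.

\subsection{The Casimir operator}
Let $\{A_{a}\}$ and $\{A^{a}\}$ be bases of a reductive Lie algebra, dual with
respect to a non-degenerate invariant symmetric form, and let $\rho$ be half
the sum of the positive roots. Then $C=\sum_{a}A_{a}A^{a}$ acts on the
irreducible module of highest weight $\mu$ as $(\mu,\mu+2\rho)$, see
\cite[\S25.1]{fh}. On the tensor product of the irreducible modules of highest
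weights $\alpha$ and $\mu$, put
$$\Theta=\sum_{a}A_{a}\otimes A^{a}=\tfrac12(C-C\otimes1-1\otimes C).$$
On a summand of highest weight $\tau$, this operator is the scalar
\begin{equation}\label{casimir}
\tfrac12\bigl[(\tau,\tau+2\rho)-(\mu,\mu+2\rho)-(\alpha,\alpha+2\rho)\bigr].
\end{equation}

\subsection{Pieri's rule}
Let $\V$ be the irreducible $\mathfrak{gl}_{n}\C$-module of highest weight
$\lambda=(\lambda_{1},\dots,\lambda_{n})$. Put
$a_{i}=\lambda_{i}-\lambda_{i+1}$ for $1\leq i<n$, and $a_{0}=\infty$. Call
$d\in\mathbb{Z}^{n}$ {\bf admissible} if $0\leq d_{i}\leq a_{i-1}$ for all $i$,
and write $|d|=\sum_{i}d_{i}$. Then
\begin{equation}\label{pieri}
\odot^{l}\C^{n}\otimes\V=\bigoplus_{d\text{ admissible},\ |d|=l}\V_{d},
\end{equation}
where $\V_{d}$ is irreducible of highest weight $\lambda+d$, see
\cite[Proposition~15.25]{fh}. We write
$\varepsilon_{1},\dots,\varepsilon_{n}$ for the standard basis of
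$\mathbb{Z}^{n}$.

\section{AHS structures}

\subsection{Gradings and bundles}
Let $G$ be a connected complex semisimple Lie group whose Lie algebra has a
$|1|$-grading $\g=\g_{-1}\oplus\g_{0}\oplus\g_{1}$, with
$\g_{0}=\C E\oplus\g_{0}^{S}$. Here $\g_{0}^{S}$ is semisimple and the grading
element $E$ acts on $\g_{j}$ as $j$. The subalgebras $\g_{\pm1}$ are abelian,
and irreducible under $\g_{0}$. A fixed non-zero multiple $(\cdot,\cdot)$ of the
Killing form lets us regard elements of $\g_{1}$ as linear functions on
$\g_{-1}$. The parabolic subgroup $P$ with Lie algebra
$\p=\g_{0}\oplus\g_{1}$ is connected.

Throughout, $\V,\W,\U$ are irreducible $P$-modules and $V,W,U$ are the
associated bundles. On $\V$ the algebra $\g_{1}$ acts trivially and $E$ acts by
a scalar $\omega_{V}$, the {\bf geometric weight}.

\subsection{Taylor series}
A section of $V$ near the origin of $G/P$ is a $\V$-valued function $\sigma$
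with $\sigma(gp)=p^{-1}\sigma(g)$. It is described by the function
$f(X)=\sigma(\exp X)$ of $X\in\g_{-1}$. Let
$$J\V=\bigoplus_{l\geq0}J_{l}\V,\qquad J_{l}\V=\odot^{l}\g_{1}\otimes\V,$$
be the space of $\V$-valued polynomials on $\g_{-1}$, graded by degree. The
fibre of the jet bundle $J^{N}V$ at the origin is $J\V$ modulo the terms of
degree greater than $N$.

The group acts on sections by left translation. We write $B\bullet f$ for the
induced action of $B\in\p$, whereas $Zf$ denotes the ordinary product of $f$
with the linear function $Z\in\g_{1}$. Thus $(B\bullet f)(X)$ is the derivative
at $t=0$ of $\sigma(\exp(-tB)\exp X)=\sigma(\exp X\exp(-tB'))$, where
$$B'=\Ad(\exp(-X))B=B+[B,X]+\tfrac12[[B,X],X].$$
The $\p$-component of $B'$ acts on the value $f(X)$, and the
$\g_{-1}$-component contributes minus a directional derivative. For
$A\in\g_{0}$ and $Z\in\g_{1}$ this gives
\begin{equation}\label{action}
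\begin{aligned}
(A\bullet f)(X)&=A\,f(X)-\partial_{[A,X]}f(X),\\
(Z\bullet f)(X)&=[Z,X]\,f(X)-\tfrac12\,\partial_{[[Z,X],X]}f(X).
\end{aligned}
\end{equation}
So $J\V$ is a $\p$-module, on which $\g_{0}$ acts tensorially and $\g_{1}$ acts
by commuting operators that raise the degree by one.

\subsection{Invariant pairings}
An {\bf invariant bilinear differential pairing} $V\times W\to U$ on $G/P$ is
an operator given by a $G$-equivariant bundle map
$J^{N}V\otimes J^{N}W\to U$, for some $N$. Since $\exp\g_{-1}$ acts by
translations, it has constant coefficients in the coordinate $X$. It has
{\bf order $M$} if each of its terms contains $M$ derivatives in total. Put
$$K_{M}=\bigoplus_{l=0}^{M}J_{l}\V\otimes J_{M-l}\W.$$

\begin{lemma}\label{algebra}
Every non-zero invariant pairing $V\times W\to U$ has order
$M=\omega_{U}-\omega_{V}-\omega_{W}$. If this is a non-negative integer, the
invariant pairings correspond bijectively to the $\g_{0}$-homomorphisms
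$\phi:K_{M}\to\U$ such that
\begin{equation}\label{parts}
\phi\bigl((Z\bullet f)\otimes h\bigr)=-\phi\bigl(f\otimes(Z\bullet h)\bigr)
\quad\text{for }Z\in\g_{1},\ f\otimes h\in K_{M-1}.
\end{equation}
Likewise, invariant linear operators $V\to U$ of order $l$ correspond to the
$\g_{0}$-homomorphisms $J_{l}\V\to\U$ that vanish on
$\g_{1}\bullet J_{l-1}\V$.
\end{lemma}

\begin{proof}
Equivariant maps of homogeneous bundles are the same as $\p$-homomorphisms of
their fibres at the origin. Hence invariant pairings are the
$\p$-homomorphisms $\phi:J\V\otimes J\W\to\U$ that vanish in high degrees.
As $E$ acts on $K_{l}$ by $\omega_{V}+\omega_{W}+l$, any
$\g_{0}$-homomorphism $\phi$ vanishes on $K_{l}$ for $l\neq M$. As $\g_{1}$
raises the degree by one and acts trivially on $\U$, such a $\phi$ commutes
with $\g_{1}$ exactly when it kills $\g_{1}\bullet K_{M-1}$. This is
\eqref{parts}. For linear operators, replace $J\V\otimes J\W$ by $J\V$.
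\end{proof}

\section{Pairings of arbitrary order}

The algebra $\g_{1}$ operates on $J\V$ in two ways, by multiplication and by
$\bullet$. The following map compares them.

\begin{definition}
Let $F:J\V\to J\V$ be the linear map given by
$$F(Z_{1}\cdots Z_{l}\,v)=Z_{1}\bullet\cdots\bullet Z_{l}\bullet v
\qquad(l\geq0,\ Z_{i}\in\g_{1},\ v\in\V).$$
We call $V$ {\bf free up to order $M$} if $F$ is bijective on $J_{l}\V$ for all
$l\leq M$.
\end{definition}

The map $F$ is well defined because the operators $Z\bullet$ commute. It
preserves degrees, commutes with $\g_{0}$, and satisfies
\begin{equation}\label{recursion}
F(Zf)=Z\bullet F(f).
\end{equation}

\begin{proposition}\label{move}
Let $V$ be free up to order $M$, let $W$ be arbitrary, and let
$\omega_{U}=\omega_{V}+\omega_{W}+M$. Then restriction to
$J_{0}\V\otimes J_{M}\W$ is an isomorphism from the space of invariant pairings
$V\times W\to U$ onto
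$$\Hom_{\g_{0}}(\V\otimes\odot^{M}\g_{1}\otimes\W,\ \U).$$
The dimension of this space is the multiplicity of $\U$ in the
$\g_{0}^{S}$-module $\odot^{M}\g_{1}\otimes\V\otimes\W$.
\end{proposition}

\begin{proof}
Define a $\g_{0}$-equivariant bilinear map
$\star:J\V\times J\W\to\V\otimes J\W$ by
$$(Z_{1}\cdots Z_{l}\,v)\star h
=(-1)^{l}\,v\otimes(Z_{1}\bullet\cdots\bullet Z_{l}\bullet h).$$
Suppose that $\phi$ satisfies \eqref{parts}, and let $\psi$ be its restriction
to $\V\otimes J_{M}\W$. For $f\in J_{l}\V$ and $h\in J_{M-l}\W$, applying
\eqref{parts} $l$ times gives $\phi(Ff\otimes h)=\psi(f\star h)$. Therefore
\begin{equation}\label{formula}
\phi(f\otimes h)=\psi\bigl((F^{-1}f)\star h\bigr),
\end{equation}
and $\psi$ determines $\phi$.

Conversely, let $\psi:\V\otimes J_{M}\W\to\U$ be any $\g_{0}$-homomorphism.
Then \eqref{formula} defines a $\g_{0}$-homomorphism $\phi:K_{M}\to\U$ that
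extends $\psi$. It satisfies \eqref{parts}, because by \eqref{recursion}
$$\bigl(F^{-1}(Z\bullet f)\bigr)\star h=(Z\,F^{-1}f)\star h
=-(F^{-1}f)\star(Z\bullet h).$$
The last assertion is Schur's lemma, since $E$ acts by the same scalar on $\U$
and on $\odot^{M}\g_{1}\otimes\V\otimes\W$.
\end{proof}

The hypothesis on $V$ has a geometric meaning.

\begin{lemma}\label{operators}
The bundle $V$ is free up to order $M$ if and only if there is no non-zero
invariant linear operator of order $l$, $1\leq l\leq M$, from $V$ to an
irreducible homogeneous bundle.
\end{lemma}

\begin{proof}
By Lemma~\ref{algebra}, there is no such operator if and only if
$\g_{1}\bullet J_{l-1}\V=J_{l}\V$ for $1\leq l\leq M$. By \eqref{recursion} we
have $F(J_{l}\V)=\g_{1}\bullet F(J_{l-1}\V)$. By induction on $l$, the
condition therefore says that $F$ maps each of the finite dimensional spaces
$J_{0}\V,\dots,J_{M}\V$ onto itself.
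\end{proof}

\section{The first order case}

In this section the form is normalized by $(E,E)=1$, and highest weights refer
to $\g_{0}^{S}$. Let $\alpha$, $\lambda$ and $\lambda'$ be those of $\g_{1}$,
$\V$ and $\W$. Following \cite{k}, put
$$c_{\lambda\tau}=-\tfrac12\bigl[(\tau,\tau+2\rho)-(\lambda,\lambda+2\rho)
-(\alpha,\alpha+2\rho)\bigr].$$

\begin{lemma}\label{first}
On a summand of $J_{1}\V=\g_{1}\otimes\V$ of highest weight $\tau$, the map $F$
is the scalar $\omega_{V}-c_{\lambda\tau}$.
\end{lemma}

\begin{proof}
Let $\{A_{a}\}$ and $\{A^{a}\}$ be dual bases of $\g_{0}^{S}$, which is
orthogonal to $E$. By the invariance of the form,
$$[Z,X]=(Z,X)E+\sum_{a}([A_{a},Z],X)A^{a}.$$
Since $F(Zv)(X)=[Z,X]v$ by \eqref{action}, we get $F=\omega_{V}+\Theta$ on
$\g_{1}\otimes\V$. Now use \eqref{casimir}.
\end{proof}

A manifold with an AHS structure modelled on $G/P$ carries a distinguished
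class of connections, and there a pairing is called invariant if its formula is
the same for all of them. Two such connections differ by a one-form $\Upsilon$.
On sections of an irreducible associated bundle they are related by
$\hat\nabla_{X}\sigma=\nabla_{X}\sigma-[\Upsilon,X]\sigma$, see
\cite[\S5.1]{cs}. By \eqref{action}, this reads
\begin{equation}\label{change}
\hat\nabla\sigma=\nabla\sigma-\Upsilon\bullet\sigma,
\end{equation}
where $\bullet:\g_{1}\otimes J_{0}\V\to J_{1}\V$ is applied pointwise.

\begin{theorem}[Main Result 1 of \cite{k}]
Suppose that $\omega_{V}\neq c_{\lambda\tau}$ for all highest weights $\tau$ of
$\g_{1}\otimes\V$, or that $\omega_{W}\neq c_{\lambda'\tau'}$ for all highest
weights $\tau'$ of $\g_{1}\otimes\W$. Let
$\omega_{U}=\omega_{V}+\omega_{W}+1$, and let $r$ be the multiplicity of $\U$
in $\g_{1}\otimes\V\otimes\W$. Then every manifold with an AHS structure
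modelled on $G/P$ carries an $r$-dimensional space of first order invariant
pairings $V\times W\to U$. On $G/P$ there are no others.
\end{theorem}

\begin{proof}
By Lemma~\ref{first}, one of the two bundles is free up to order one, and by
symmetry we may take it to be $V$. Proposition~\ref{move} settles the case of
$G/P$ and gives an $r$-dimensional space of maps $\phi:K_{1}\to\U$ satisfying
\eqref{parts}. On a curved manifold, each $\phi$ is the symbol of the pairing
$\phi(\nabla\sigma\otimes\sigma'+\sigma\otimes\nabla\sigma')$. By
\eqref{change} and \eqref{parts}, this expression does not depend on $\nabla$.
\end{proof}

\section{Higher order pairings for $\CP_{n}$}

\subsection{The action of $\g_{1}$}
Let $G=\mathrm{SL}_{n+1}\C$, with the trace form on $\g$ and with matrix units
$e_{ij}$, $0\leq i,j\leq n$. The elements $x_{i}=e_{0i}$ and $\xi_{i}=e_{i0}$,
$1\leq i\leq n$, are dual bases of $\g_{1}$ and $\g_{-1}$. The adjoint action
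identifies $\g_{0}$ with $\mathfrak{gl}(\g_{1})=\mathfrak{gl}_{n}\C$. Define
$E_{ij}\in\g_{0}$ by $[E_{ij},x_{q}]=\delta_{jq}x_{i}$, so that
$E=\sum_{i}E_{ii}$. Multiplying matrices, we find
\begin{equation}\label{brackets}
[x_{i},\xi_{j}]=\delta_{ij}e_{00}-e_{ji}=\delta_{ij}E+E_{ij},\qquad
[[x_{i},X],X]=-2x_{i}(X)X.
\end{equation}
From now on highest weights refer to this $\mathfrak{gl}_{n}\C$, with the
$E_{ij}$, $i<j$, as raising operators. Let $\lambda$ be the highest weight of
$\V$, and write $\omega=\omega_{V}$.

Let $\mult:\g_{1}\otimes J\V\to J\V$ be multiplication, and let
$\Theta=\sum_{i,j}E_{ji}\otimes E_{ij}$ act on $\g_{1}\otimes J\V$.

\begin{lemma}\label{projective}
For $Z\in\g_{1}$ and $f\in J\V$ we have
$$Z\bullet f=\mult\bigl((\omega+\Theta)(Z\otimes f)\bigr).$$
On the summand of $\g_{1}\otimes\V_{d}$ of highest weight
$\lambda+d+\varepsilon_{i}$, the operator $\omega+\Theta$ is the scalar
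$\theta_{i}(d_{i}+1)$, where
$$\theta_{i}(t)=\omega+\lambda_{i}+t-i.$$
\end{lemma}

\begin{proof}
By \eqref{action} we have $E_{ij}\bullet f=E_{ij}f+x_{i}\partial_{j}f$, where
the first term on the right acts on the values of $f$. So \eqref{action} and
\eqref{brackets} give
$$x_{i}\bullet f
=\omega x_{i}f+\sum_{j}x_{j}E_{ij}f+x_{i}\sum_{j}x_{j}\partial_{j}f
=\omega x_{i}f+\sum_{j}x_{j}(E_{ij}\bullet f).$$
This is the first claim. For the trace form of $\mathfrak{gl}_{n}\C$ one has
$(\mu,\mu+2\rho)=\sum_{i}\mu_{i}(\mu_{i}+n+1-2i)$. With
$\alpha=\varepsilon_{1}$ and $\tau=\mu+\varepsilon_{i}$, the scalar
\eqref{casimir} is therefore $\mu_{i}+1-i$. Take $\mu=\lambda+d$.
\end{proof}

\begin{proposition}[cf.\ \cite{zx}]\label{eigen}
On the summand $\V_{d}$ of $J\V$, the map $F$ is the scalar
$$p_{d}=\prod_{i=1}^{n}\prod_{t=1}^{d_{i}}\theta_{i}(t).$$
\end{proposition}

\begin{proof}
We use induction on $l=|d|$, the case $l=0$ being trivial. By
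\eqref{recursion} and Lemma~\ref{projective},
$$F\circ\mult=\mult\circ(\omega+\Theta)\circ(1\otimes F).$$
Multiplication maps $\g_{1}\otimes J_{l-1}\V$ onto $J_{l}\V$, which is
multiplicity free by \eqref{pieri}. Hence $\V_{d}=\mult(\Y)$ for an
irreducible summand $\Y$ of some $\g_{1}\otimes\V_{d'}$ with $|d'|=l-1$. By
Pieri's rule for $\g_{1}\otimes\V_{d'}$, we have $d=d'+\varepsilon_{i}$ for
some $i$. On $\Y$ the operator $(\omega+\Theta)\circ(1\otimes F)$ is the scalar
$\theta_{i}(d_{i})\,p_{d'}=p_{d}$.
\end{proof}

\subsection{The classification}
We write $V=(k;a_{1},\dots,a_{n-1})$ for the bundle whose Dynkin diagram in
\cite{k} has $k$ over the crossed node and $a_{1},\dots,a_{n-1}$ over the other
nodes. These are the labels of the highest weight of $\V^{*}$ for the upper
triangular Borel subalgebra of $\g$. In other words, on a vector of $\V$ killed
by all $e_{ji}$ with $1\leq i<j$, the element $e_{00}-e_{11}$ acts as $-k$, and
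$e_{jj}-e_{j+1,j+1}$ acts as $-a_{j}$. By \eqref{brackets}, such a vector is a
highest weight vector in our sense, and these elements are $E+E_{11}$ and
$E_{j+1,j+1}-E_{jj}$. Hence $k=-\omega-\lambda_{1}$, and
$a_{j}=\lambda_{j}-\lambda_{j+1}$ as in Section~2.2. It follows that
\begin{equation}\label{theta}
\theta_{j+1}(t)=-\Bigl(k+\sum_{i=1}^{j}a_{i}+j-t+1\Bigr)
\qquad(0\leq j\leq n-1).
\end{equation}

\begin{definition}[\cite{k}]
The weight $k$ of $V=(k;a_{1},\dots,a_{n-1})$ is {\bf excluded up to order $M$}
if
\begin{equation}\label{excluded}
k=-\Bigl(\sum_{i=1}^{j}a_{i}+j-l+1\Bigr)
\end{equation}
for some $0\leq j\leq n-1$ and $1\leq l\leq\min(M,a_{j})$. Here
$a_{0}=\infty$, as before.
\end{definition}

By Lemma~\ref{algebra}, the target of a non-zero pairing of order $M$ has
geometric weight $\omega_{V}+\omega_{W}+M$, so only these targets need to be
considered.

\begin{theorem}[Main Result 2 of \cite{k}, with weaker hypotheses]\label{main}
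Let $M\geq1$, and let $V=(k;a_{1},\dots,a_{n-1})$,
$W=(m;b_{1},\dots,b_{n-1})$ and $U$ be irreducible homogeneous bundles on
$\CP_{n}$ with $\omega_{U}=\omega_{V}+\omega_{W}+M$. Let $r$ be the
multiplicity of $\U$ in the $\mathfrak{sl}_{n}\C$-module
$\odot^{M}\g_{1}\otimes\V\otimes\W$.
\begin{enumerate}
\item If at least one of $k$ and $m$ is not excluded up to order $M$, then the
invariant bilinear differential pairings $V\times W\to U$ of order $M$ form a
vector space of dimension exactly $r$.
\item The weight $k$ is excluded up to order $M$ if and only if there is a
non-zero invariant linear operator of order between $1$ and $M$ from $V$ to an
irreducible homogeneous bundle. If $k$ is excluded by the pair $(j,l)$ in
\eqref{excluded}, there is such an operator of order $l$, with target induced
by $\V_{l\varepsilon_{j+1}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For admissible $d$ with $|d|\leq M$, every factor of $p_{d}$ has the form
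$\theta_{j+1}(l)$ with $1\leq l\leq\min(M,a_{j})$. Each of these numbers does
occur as a factor, namely for $d=l\varepsilon_{j+1}$. By \eqref{theta}, it
vanishes exactly when \eqref{excluded} holds. So Proposition~\ref{eigen} shows
that $V$ is free up to order $M$ if and only if $k$ is not excluded up to order
$M$. Part (1) now follows from Proposition~\ref{move}, after interchanging $V$
and $W$ if necessary. The equivalence in part (2) follows from
Lemma~\ref{operators}.

For the last statement, note that the only summand of
$\g_{1}\otimes J_{l-1}\V$ of highest weight $\lambda+l\varepsilon_{j+1}$ lies
in $\g_{1}\otimes\V_{(l-1)\varepsilon_{j+1}}$. On it $\omega+\Theta$ acts as
$\theta_{j+1}(l)=0$. By Lemma~\ref{projective}, the projection
$J_{l}\V\to\V_{l\varepsilon_{j+1}}$ therefore kills
$\g_{1}\bullet J_{l-1}\V$. By Lemma~\ref{algebra}, it defines an invariant
operator of order $l$.
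\end{proof}

Inserting Proposition~\ref{eigen} into \eqref{formula} gives the pairings
themselves.

\begin{corollary}\label{explicit}
If $k$ is not excluded up to order $M$, the pairings in Theorem~\ref{main} are
$$(f,h)\longmapsto\sum_{d\text{ admissible},\ |d|\leq M}
\frac{1}{p_{d}}\,\psi\bigl(f_{d}\star h_{M-|d|}\bigr),$$
with $\psi\in\Hom_{\g_{0}}(\V\otimes J_{M}\W,\U)$. Here $f_{d}\in\V_{d}$ and
$h_{l}\in J_{l}\W$ are the components of the Taylor series of $f$ and $h$ at
the point of evaluation in the affine chart.
\end{corollary}

\subsubsection{Examples}
\begin{enumerate}
\item On $\CP_{1}$, take $V=\mathcal{O}(k)$ and $W=\mathcal{O}(m)$. Then
$x\bullet x^{l}=(l-k)x^{l+1}$ in $J\V$, and similarly in $J\W$. Write
$(z)_{l}=z(z+1)\cdots(z+l-1)$. For $k\notin\{0,\dots,M-1\}$,
Corollary~\ref{explicit} gives the classical transvectant, or Rankin--Cohen
bracket,
$$\sum_{l=0}^{M}(-1)^{l}\binom{M}{l}\frac{(M-l-m)_{l}}{(-k)_{l}}\,
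f^{(l)}h^{(M-l)}.$$

\item Take $V=\mathcal{O}(w)$ with $w\neq0,1$, let $W=T\CP_{n}(v)$ and $M=2$,
and prescribe the term $f\,\partial_{a}\partial_{b}Y^{b}$. The numbers $p_{d}$
are $1$, $-w$ and $w(w-1)$. For $Y\in J_{l}\W$ we have
$$(Z\bullet Y)(X)=(l-1-v)Z(X)Y(X)-Z(Y(X))X.$$
The resulting pairing into $\Omega^{1}(v+w)$ is
\begin{align*}
f\,\partial_{a}\partial_{b}Y^{b}
&-\frac{1}{w}\bigl(v\,\partial_{a}f\,\partial_{b}Y^{b}
+(n+v+1)\,\partial_{b}f\,\partial_{a}Y^{b}\bigr)\\
&+\frac{(v+1)(n+v+1)}{w(w-1)}\,Y^{b}\partial_{a}\partial_{b}f.
\end{align*}
Up to scale, this is the second order pairing displayed in \cite[\S5]{k}.
\end{enumerate}

\subsubsection{Remark}
The hypothesis in Theorem~\ref{main}(1) cannot simply be dropped. For $n=M=1$
and $k=m=0$ we have $r=1$, but both $f\,dh$ and $h\,df$ are invariant.

\begin{thebibliography}{99}

\bibitem{bm} F.~Boniver and P.~Mathonet, \emph{IFFT-equivariant
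quantizations}, J. Geom. Phys. {\bf 56} (2006), 712--730.

\bibitem{csi} A.~\v{C}ap and J.~\v{S}ilhan, \emph{Equivariant quantizations for
AHS-structures}, Adv. Math. {\bf 224} (2010), 1717--1734; arXiv:0904.3278.

\bibitem{cs} A.~\v{C}ap and J.~Slov\'ak, \emph{Parabolic Geometries I:
Background and General Theory}, Math. Surveys Monogr. 154, Amer. Math. Soc.,
2009.

\bibitem{css} A.~\v{C}ap, J.~Slov\'ak and V.~Sou\v{c}ek, \emph{Invariant
operators on manifolds with almost Hermitian symmetric structures, III.
Standard operators}, Differential Geom. Appl. {\bf 12} (2000), 51--84.

\bibitem{esch} P.~Etingof and O.~Schiffmann, \emph{Lectures on the dynamical
Yang--Baxter equations}, arXiv:math/9908064.

\bibitem{est} P.~Etingof and K.~Styrkas, \emph{Algebraic integrability of
Macdonald operators and representations of quantum groups}, Compositio Math.
{\bf 114} (1998), 125--152.

\bibitem{f} H.~D.~Fegan, \emph{Conformally invariant first order differential
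operators}, Quart. J. Math. Oxford {\bf 27} (1976), 371--378.

\bibitem{fh} W.~Fulton and J.~Harris, \emph{Representation Theory: A First
Course}, Grad. Texts in Math. 129, Springer, 1991.

\bibitem{k} J.~Kroeske, \emph{Invariant differential pairings}, Acta Math.
Univ. Comenianae {\bf 77} (2008), 215--244; numbering as in arXiv:math/0703866.

\bibitem{kt} J.~Kroeske, \emph{Invariant bilinear differential pairings on
parabolic geometries}, thesis, University of Adelaide, 2008; arXiv:0904.3311.

\bibitem{m} J.-P.~Michel, \emph{Conformally equivariant quantization -- a
complete classification}, SIGMA {\bf 8} (2012), 022; arXiv:1102.4065.

\bibitem{zx} Y.~Zhao and X.~Xu, \emph{Generalized projective representations
for $sl(n+1)$}, J. Algebra {\bf 328} (2011), 132--154; numbering as in
arXiv:1006.5212.

\end{thebibliography}

\end{document}
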